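# Topology of mechanical manifolds and the phase transition of the XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caiani, Casetti, Clementi and Pettini conjectured that the manifolds whose geodesics are the motions of the nearest-neighbour XY model split, at the critical temperature $T_c$, into two non-diffeomorphic subfamilies. This is proved in every dimension $d\ge2$, with a splitting temperature within $8d/N$ of $T_c$ for $N$ spins. The same is proved with $T_c$ replaced by any temperature below $2d$. In fact, at all intermediate energy densities the rational cohomology ring determines the total energy to within $4d$. The invariant that separates the manifolds has a Lipschitz thermodynamic limit, so it does not jump at the transition.

&nbsp;

The motions of a natural Hamiltonian system at energy $E$ are the geodesics of the Jacobi metric $(E-V)\,a_{ij}$, where $V$ is the potential and $a_{ij}$ is the kinetic energy matrix. This metric is defined on the "mechanical manifold"

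$$M_E=\{V<E\}.$$

Caiani, Casetti, Clementi and Pettini [1] observed numerically a cusp in the curvature fluctuations of the three-dimensional XY model at $T_c$. By analogy with a family of surfaces of revolution, they conjectured that the mechanical manifolds below and above $T_c$ are not diffeomorphic, and may differ in cohomology.

Let us recall what is known about this topological hypothesis (see [2] for a review). Stationary points and Euler characteristics have been computed for the mean-field and one-dimensional XY models [3], and the mean-field potential has recently been analysed further [4]. A theorem asserting that topology changes are necessary for phase transitions [5] met a counterexample [6] and was reformulated in terms of asymptotic diffeomorphicity [7]. A version of the hypothesis for discrete spins is treated in [8].

For the nearest-neighbour XY model in $d=2,3$, Nerattini, Kastner, Mehta and Casetti [9] constructed exponentially many stationary points, whose energy densities become dense. This suggests topology changes at all energies. It does not show that two given manifolds differ, since handles can cancel and many of the stationary points are degenerate. Bertelson and Gromov [10] constructed concave homological entropies for general lattice potentials. These depend on the embedding of $M_E$ in configuration space, so they are not invariants of $M_E$ itself. To our knowledge the conjecture of [1] has remained open for the model for which it was made.

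We address the following question: how much of the energy can be recovered from the topology of $M_E$ alone? We consider $N=L^d$ rotators on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, $d\ge2$, with

$$\mathcal H=\frac12\sum_i\pi_i^2+V,\qquad V=\sum_{e}(1-\cos\theta_e). \tag{1}$$

Here $\theta_e=\varphi_j-\varphi_i$ for each of the $dN$ bonds $e=(i,j)$. Configuration space is the $N$-torus $\mathbb T$, and $0\le V\le 2dN$. All homology and cohomology groups have rational coefficients.

For a space $X$, let $c(X)$ be the largest number of classes in $H^1(X)$ whose cup product is nonzero. Spaces with different $c$ have non-isomorphic cohomology rings. They are therefore neither homotopy equivalent nor diffeomorphic.

**Theorem 1.** *Let $0<a<d$. For all sufficiently large $L$ and every $E_0\in[aN,(2d-a)N]$, there is an energy $E_*\in[E_0,E_0+4d]$ such that*

$$c(M_E)<c(M_{E'})\qquad\text{whenever }0<E\le E_*<E'. \tag{2}$$

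**Theorem 2.** *For $0<\varepsilon<2d$ the limit $\gamma(\varepsilon)=\lim_{L\to\infty}c(M_{\varepsilon N})/N$ exists and is concave. For $0<\varepsilon<\varepsilon'<2d$,*

$$\frac{\varepsilon'-\varepsilon}{4d}\le\gamma(\varepsilon')-\gamma(\varepsilon)\le\frac{\varepsilon'-\varepsilon}{d}. \tag{3}$$

The range of densities cannot be enlarged, since $M_E$ is empty for $E\le0$ and equals $\mathbb T$ for $E>2dN$.

To pass to temperatures, let $E(T)=NT/2+\langle V\rangle_T$ be the canonical mean energy. Since $\langle V\rangle_T$ increases from $0$ to $dN$, we have $dE/dT\ge N/2$ and $T/2\le E(T)/N\le T/2+d$. Theorem 1 therefore gives the following.

**Corollary.** *Let $0<T_0<2d$. For all large $L$ there is $T_*\in[T_0,T_0+8d/N]$ such that no mechanical manifold with $T\le T_*$ has the cohomology ring of one with $T>T_*$.*

The transition temperature is positive [11] and does not exceed its mean-field value $d$ [12]. We may thus take $T_0=T_c$, which proves the conjecture of [1]. A finite-size shift has to be allowed, because at finite $N$ a splitting can occur only at a critical value of $V$.

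The proof compares $c(M_E)$ with a quantity that is visibly monotone in $E$. Call a cycle *essential* if it does not bound in $\mathbb T$, and let $\ell(E)$ be the largest dimension of an essential cycle in $M_E$. Equivalently, $\ell(E)$ is the largest degree in which $H^*(\mathbb T)\to H^*(M_E)$ is nonzero. Since $H^*(\mathbb T)$ is generated in degree one, $\ell(E)\le c(M_E)$.

The difficulty is that metastable states can give $M_E$ additional one-dimensional classes. We shall show that $\ell(E)$ exceeds $E/2d$ by an extensive amount, whereas the additional classes contribute only to products of length at most $E/2d+o(N)$.

Let us first study $\ell$. The next lemma is a Birman–Schwinger count combined with Foster's sum rule for effective resistances [13].

**Lemma 1.** *$H_k(M_E)=0$ for $k>1+E/d$.*

*Proof.* Write $\nabla_eu=u_j-u_i$ and $w_e=1-\cos\theta_e\ge0$. The Hessian of $V$ is the form

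$$\sum_e(\nabla_eu)^2-\sum_ew_e(\nabla_eu)^2 .$$

Let $\Pi$ be the orthogonal projection of $\mathbb R^{dN}$ onto the $(N-1)$-dimensional space of gradients. By lattice symmetry its diagonal entries all equal $(N-1)/dN$. The nonnegative operator $\Pi\,\mathrm{diag}(w)\,\Pi$ thus has trace at most $V/d$, and so has at most $V/d$ eigenvalues $\ge1$. Hence the Hessian is positive definite on a subspace of codimension at most $1+V/d$.

By compactness, a Morse function sufficiently $C^2$-close to $V$ has only critical points of index at most $1+E/d$ in $\{V\le E\}$. Any cycle in $M_E$ lies in a sublevel set of such a function that is contained in $M_E$. Morse theory [14] gives the claim. ∎

The block argument in the next proof is of the type used in [10].

**Lemma 2.** *One has*

$$\ell(E+4d)\ge\min\{\ell(E)+1,\,N\}. \tag{4}$$

*Moreover $\ell(\varepsilon N)/N$ converges, locally uniformly for $\varepsilon>0$, to a concave function $\gamma$ that satisfies (3) and*

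$$\gamma(\varepsilon)>\frac{\varepsilon}{2d}\qquad(0<\varepsilon<2d). \tag{5}$$

*Proof.* Under the Pontryagin product, $H_*(\mathbb T)$ is the exterior algebra on the classes $\tau_i$ of the single-spin rotations. If $z\ne0$ has degree less than $N$, then $\tau_i\wedge z\neq0$ for some $i$. This class is swept out by applying a full turn of spin $i$ to a cycle representing $z$, which raises $V$ by at most $4d$. This proves (4).

Let $\gamma_L(\varepsilon)=\ell(\varepsilon N)/N$, and let $\gamma_-$ and $\gamma_+$ be its lower and upper limits. Fix $r\ge3$ and $t\in[0,1]$, and place $\lfloor L/r\rfloor^d$ disjoint cubes of side $r$ in the lattice. In a fraction $t+o(1)$ of them put an essential cycle of maximal dimension for the model of side $r$ at density $\varepsilon$. In the others do the same at density $\varepsilon'$, and set the remaining angles to zero.

The product of these cycles is essential by the Künneth formula. Only $dN/r+o(N)$ bonds are not internal to a cube, so

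$$\gamma_-\bigl(t\varepsilon+(1-t)\varepsilon'+3d/r\bigr)\ge t\gamma_r(\varepsilon)+(1-t)\gamma_r(\varepsilon').$$

Letting $r\to\infty$ shows that $\gamma(\varepsilon):=\inf_{s>0}\gamma_-(\varepsilon+s)$ is concave, hence continuous on $(0,\infty)$, and that $\gamma_+\le\gamma$. Since also $\gamma(\varepsilon-s)\le\gamma_-(\varepsilon)$ for small $s>0$, we get $\gamma_L\to\gamma$. The convergence is locally uniform because the $\gamma_L$ are monotone.

Lemma 1 gives $0\le\gamma(\varepsilon)\le\varepsilon/d$, and concavity then gives the upper bound in (3). A staggered configuration has $V\ge2d(N-L^{d-1})$. Below this energy $M_E\neq\mathbb T$, so $\ell(E)<N$. Iterating (4) gives the lower bound in (3).

To prove (5), take $m=\lfloor L/3\rfloor^d$ disjoint cubes of side 3. In each cube impose $\theta_e=0$ on one bond issuing from the centre. These conditions define an essential torus of dimension $N-m$. A chosen bond belongs to $2(d-1)$ plaquettes of its cube. On each of them the other three cosines sum to at least $-3/2$, because $|\mathbf S_1+\mathbf S_2+\mathbf S_3|^2\ge0$ for any three unit vectors. On this torus, therefore,

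$$V\le2dN-m\left[2+\tfrac32\cdot2(d-1)\right]=2dN-(3d-1)m .$$

At $\varepsilon_1=2d-(3d-1)3^{-d}$ we obtain $\gamma(\varepsilon_1)\ge1-3^{-d}>\varepsilon_1/2d$, using $d\ge2$. The concave function $\gamma(\varepsilon)-\varepsilon/2d$ tends to zero at $0$ and at $2d$, and is positive at $\varepsilon_1$. This proves (5). ∎

Let us now turn to the classes of $M_E$ that do not come from $\mathbb T$. The main estimate is the following.

**Proposition.** *Let $\eta>0$. For all large $L$ and all $E>0$, every product of more than $E/2d+\eta N$ classes of $H^1(M_E)$ is the restriction of a class of $\mathbb T$. Consequently*

$$\ell(E)\le c(M_E)\le\max\Bigl\{\ell(E),\ \frac E{2d}+\eta N\Bigr\}. \tag{6}$$

We first show that the additional loops disappear when the energy density is raised slightly.

**Lemma 3.** *Let $\delta>0$. For all large $L$ and all $E$, a 1-cycle of $M_{E-\delta N}$ that bounds in $\mathbb T$ also bounds in $M_E$.*

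*Proof.* Partition the lattice into boxes by cuts at spacing $r=\lceil\sqrt L\rceil$. Let $V^\circ$ be the energy of the bonds internal to boxes. Then $0\le V-V^\circ=o(N)$ uniformly, and each box has energy between $0$ and $\omega=2dr^d=o(N)$.

Put $t=E-\delta N$ and take a loop in $\{V^\circ<t\}$. Join one of its points to $\varphi=0$ by moving the boxes to zero one after another. This produces a loop $(\sigma_1,\sigma')$ based at $0$ and lying in $\{V^\circ<t+\omega\}$, where $\sigma_1$ is the component in the first box.

The square $(s,s')\mapsto(\sigma_1(s),\sigma'(s'))$ lies in $\{V^\circ<t+2\omega\}$. It deforms the loop into $(\sigma_1,0)$ followed by $(0,\sigma')$. The latter loop is still in $\{V^\circ<t+\omega\}$, so we may repeat with the second box, and so on.

Thus each 1-cycle of $M_t$ is homologous in $\{V^\circ<t+2\omega\}$ to the sum of its projections onto the tori of the single boxes. If the cycle bounds in $\mathbb T$, each projection bounds in its own torus, on which $V^\circ\le\omega$. Finally, $\{V^\circ<t+2\omega\}\subset M_E$ for large $L$. ∎

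Next we examine a cube $Q$ of fixed side $R\ge2$. Denote its angles by $x$ and the surrounding angles by $y$, and let $f(x;y)$ be the energy of the bonds meeting $Q$. Extend variations by zero outside $Q$. The second and third differentials of $f$ in $x$ are

$$f''(u,v)=\sum_e\cos\theta_e\,\nabla_eu\,\nabla_ev,\qquad f'''(u,u',v)=-\sum_e\sin\theta_e\,\nabla_eu\,\nabla_eu'\,\nabla_ev .$$

The following lemma gains the required factor of two over Lemma 1.

**Lemma 4.** *At any configuration, let $P$ be a subspace of the kernel of $f''$ such that $f'''(u,u,u)=0$ for all $u\in P$. Then*

$$\dim P\le \frac f{2d}+R^{d-1}.$$

*Proof.* Call a bond *null* if $\cos\theta_e=0$. A null bond has energy 1 and $|\sin\theta_e|=1$. Along some axis, therefore, $Q$ contains at most $f/d$ null bonds. Slice $Q$ into layers $1,\dots,R$ perpendicular to this axis, and let $Z_n$ be the set of null bonds joining layers $n$ and $n+1$.

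Let $A_n$ consist of the restrictions to layer $n$ of those vectors of $P$ that vanish on all later layers. Define $B_n$ in the same way with earlier layers. These spaces are the successive quotients of two filtrations of $P$, so

$$\sum_{n=1}^R\dim A_n=\sum_{n=1}^R\dim B_n=\dim P .$$

Fix $n<R$, and identify the sites of layers $n$ and $n+1$ with the bonds $e=(i,j)$ joining them. Suppose $u\in P$ vanishes after layer $n$. The kernel equation at site $j$ reads $u_i\cos\theta_e=0$. Hence $A_n\subset\mathbb R^{Z_n}$, and likewise $B_{n+1}\subset\mathbb R^{Z_n}$.

Now let $u,u'\in P$ vanish after layer $n$, and let $v\in P$ vanish before layer $n+1$. By polarization $f'''$ vanishes on $P\times P\times P$. Only bonds between the two layers contribute, so

$$\sum_{e=(i,j)\in Z_n}\sin\theta_e\;u_i\,u'_i\,v_j=0 .$$

Choose $u'$ generically, so that $u'_i\ne0$ wherever some member of $A_n$ is nonzero. Multiplication by $(u'_i\sin\theta_e)$ then maps $A_n$ injectively into the orthogonal complement of $B_{n+1}$ in $\mathbb R^{Z_n}$. Therefore

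$$\dim A_n+\dim B_{n+1}\le|Z_n| .$$

Sum over $n<R$ and use $\dim A_R,\ \dim B_1\le R^{d-1}$. This gives $2\dim P\le f/d+2R^{d-1}$. ∎

It follows that from a saddle of high index a definite amount of energy can be released without crossing a barrier.

**Lemma 5.** *There is $h>0$, depending only on $R$ and $d$, with the following property. Let $g$ be a smooth function within $h$ of $f(\cdot\,;y)$ in the $C^4$ norm, and let $x$ be a critical point of $g$ of index greater than*

$$p(x;y)=\frac{f(x;y)}{2d}+R^{d-1}+1 .$$

*Then there is a segment starting at $x$, along which $g\le g(x)$, that ends where $g\le g(x)-2h$.*

*Proof.* Otherwise there are counterexamples $(g_\nu,x_\nu,y_\nu)$ for $h=1/\nu$. Pass to a subsequence along which $(x_\nu,y_\nu)\to(x,y)$, the index is constant, and the negative eigenspaces $P_\nu$ of the Hessians converge to a space $P$. Then $g_\nu\to f(\cdot\,;y)$ in $C^4$, $\dim P\ge p(x;y)$, and $f''\le0$ on $P$ at $(x,y)$. Below, $b_1,b_2>0$ are independent of $\nu$, and $s\ge0$.

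If $f''(u,u)<0$ for some $u$, Taylor's formula gives, for large $\nu$,

$$g_\nu(x_\nu+su)-g_\nu(x_\nu)\le-b_1s^2+b_2s^3 .$$

If instead $f''\ge0$, then $P$ lies in its kernel. By Lemma 4 some $u\in P$ has $f'''(u,u,u)\neq0$, and we choose the sign of $u$ to make this negative. Take $u_\nu\in P_\nu$ converging to $u$. The quadratic term of $g_\nu$ along $u_\nu$ is nonpositive, so for large $\nu$,

$$g_\nu(x_\nu+su_\nu)-g_\nu(x_\nu)\le-b_1s^3+b_2s^4 .$$

In both cases $g_\nu\le g_\nu(x_\nu)$ for $0\le s\le b_1/2b_2$, and the final drop is bounded below independently of $\nu$. This is a contradiction. ∎

Fix this $h$. A *well* of $f(\cdot\,;y)$ is a connected component of $\{f\le t\}$, with $t$ a regular value, on which $f>t-h$. We call the cube *trapped* if $x$ lies in a well.

Being trapped is an open condition on $(x,y)$. Indeed, after raising $t$ slightly we may assume $f(x;y)<t$. For nearby $(x',y')$, take a regular value $t'$ of $f(\cdot\,;y')$ near the midpoint of $f(x;y)$ and $t$. The component of $\{f(\cdot\,;y')\le t'\}$ through $x'$ lies in the original well, and so is itself a well.

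We return to the whole lattice. Place in it $\lfloor L/(R+1)\rfloor^d$ cubes of side $R$, separated by corridors one site wide. Let $x_b$ denote the angles in cube $b$ and $y$ all the remaining angles. For large $L$ there are at most $dN/R$ of the latter. No bond joins two cubes, so

$$V=V_0(y)+\sum_bf_b(x_b;y),\qquad V_0\ge0. \tag{7}$$

Put $K=\lfloor N/R^{d+1}\rfloor$, and define the open set

$$\mathcal C=\{\varphi\in M_E:\ \text{fewer than }3K\text{ cubes are not trapped}\}.$$

**Lemma 6.** *$H^k(\mathcal C)=0$ for $k>E/2d+(d+5)N/R$.*

*Proof.* Put $D=E/2d+5N/R$. We first show that each slice $\mathcal C_y$ at fixed $y$ has no homology in degrees above $D$.

Let $z$ be a cycle in $\mathcal C_y$ of dimension $k>D$. By compactness there are finite unions of wells $W_b$ such that, at every point of $z$, fewer than $3K$ cubes have $x_b\notin W_b$. Choose Morse functions $g_b$ within $h$ of $f_b(\cdot\,;y)$ in $C^4$, and so close that each of these finitely many wells $\Gamma$ has three properties:

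*i)* $-\nabla g_b$ points into $\Gamma$ along $\partial\Gamma$;

*ii)* the critical values of $g_b$ in $\Gamma$ are smaller than its values on $\partial\Gamma$;

*iii)* $g_b$ varies by less than $2h$ on $\Gamma$.

We may also require, for some $E_1<E$, that the set $\{V_0+\sum_bg_b\le E_1\}$ contain $z$ and lie in the slice of $M_E$.

A critical point of $g_b$ in $\Gamma$ has index at most $p(x_b;y)$. Otherwise the segment of Lemma 5 would stay in $\Gamma$ by *ii)*, contradicting *iii)*.

Let $X$ be the set where $V_0+\sum_b g_b\le E_1$ and fewer than $3K$ cubes have $x_b\notin W_b$. It is compact, contains $z$, and lies in $\mathcal C_y$. By *i)* it is forward invariant under the downward gradient flow $\Phi_s$ of the Morse function $\sum_bg_b$. By (7), every critical point in $X$ has index at most

$$\frac E{2d}+\frac N{R^d}\,(R^{d-1}+1)+3KR^d\le D .$$

The compact set $X_\infty=\bigcap_{s\ge0}\Phi_s(X)$ is covered by the unstable manifolds of these finitely many points, so its covering dimension is at most $D$. Each class in $H^k(\mathcal C_y)$ therefore vanishes on a neighbourhood of $X_\infty$. The flow carries $z$ into that neighbourhood. Hence all classes vanish on $z$, and $z$ bounds in $\mathcal C_y$.

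The slices are oriented manifolds of a common dimension $m$, with $N-m\le dN/R$. By Poincaré duality, $H^j_c(\mathcal C_y)=0$ for $j<m-D$. These groups are the stalks in the Leray spectral sequence with compact supports [15] for the projection $\varphi\mapsto y$. Therefore $H_c^j(\mathcal C)=0$ for $j<m-D$. Duality on $\mathcal C$ gives $H_k(\mathcal C)=0$, and hence $H^k(\mathcal C)=0$, for $k>N-m+D$. ∎

Outside $\mathcal C$, loops can be pushed down by an extensive amount of energy.

**Lemma 7.** *There is an open set $\mathcal O\subset M_E$, with $\mathcal C\cup\mathcal O=M_E$, such that every loop in $\mathcal O$ is homotopic in $M_E$ to a loop in $M_{E-Kh/2}$.*

*Proof.* An *exit* for cube $b$ at $\varphi\in M_E$ is a continuous displacement $u(s)$ of its angles, $0\le s\le1$, with $u(0)=0$ and

$$f_b(x_b+u(s);y)-f_b(x_b;y)<\begin{cases}(E-V(\varphi))/N&\text{for all }s,\\ -h/2&\text{for }s=1.\end{cases}$$

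A given displacement remains an exit at nearby configurations. So the set $\mathcal O$ of configurations at which at least $3K$ cubes have exits is open.

A cube that is not trapped has an exit. To see this, choose a regular value $t$ with $0<t-f_b(x_b;y)<\min\{h/2,(E-V)/N\}$. The component of $\{f_b\le t\}$ through $x_b$ is path connected and is not a well, so it contains a point with $f_b\le t-h$. A path to that point is an exit. Thus $\mathcal C\cup\mathcal O=M_E$.

Divide a loop in $\mathcal O$ into at least three closed arcs, on each of which fixed exits are available for $3K$ cubes. Each arc has two neighbours, so we can successively select $K$ of these cubes for each arc in such a way that adjacent arcs have disjoint selections. Let $U_j(s)$ be the simultaneous displacement along the exits selected for arc $j$. By (7), the energy changes of different cubes add. Hence $U_j$ moves arc $j$ within $M_E$ into $M_{E-Kh/2}$.

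At the common endpoint $\varphi$ of arcs $j$ and $j+1$, consider the square

$$\varphi+U_j(s)+U_{j+1}(s'),\qquad 0\le s,s'\le1 .$$

It lies in $M_E$ because $2K\le N$. Its two sides $s=1$ and $s'=1$ lie in $M_{E-Kh/2}$ and join the displaced arcs. The strips swept out by the arcs, together with these squares, give the homotopy. ∎

*Proof of the Proposition.* Fix $R\ge2$ with $(d+5)/R<\eta$, and put $\delta=h/4R^{d+1}$. Then $Kh/2\ge\delta N$ for large $L$.

Let $\alpha\in H^1(M_E)$. By Lemma 3, $\alpha$ vanishes on the kernel of $H_1(M_{E-\delta N})\to H_1(\mathbb T)$. So there is a class $\bar\alpha$, restricted from $\mathbb T$, that agrees with $\alpha$ on $M_{E-\delta N}$. By Lemma 7, $\alpha-\bar\alpha$ vanishes on $\mathcal O$.

By Lemma 6, any class $\beta$ of degree greater than $E/2d+(d+5)N/R$ vanishes on $\mathcal C$. The product $(\alpha-\bar\alpha)\smile\beta$ therefore comes from $H^*(M_E,\mathcal O\cup\mathcal C)=0$, and

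$$\alpha\smile\beta=\bar\alpha\smile\beta .$$

In a product of more than $E/2d+\eta N$ one-dimensional classes we can thus replace each factor $\alpha$ in turn by $\bar\alpha$, provided $L$ is large. ∎

*Proof of Theorems 1 and 2.* By (5) and local uniform convergence, there is $\eta>0$ such that, for large $L$,

$$\ell(E)\ge\frac E{2d}+\eta N\qquad\text{for }aN\le E\le(2d-a/2)N. \tag{8}$$

By (6), $c(M_E)=\ell(E)$ on this interval. Since $a$ is arbitrary, Theorem 2 follows from Lemma 2.

Given $E_0$, let $E_*=\sup\{E:\ell(E)=\ell(E_0)\}$. Since $\ell(E_0)<N$, Eq. (4) gives $E_0\le E_*\le E_0+4d$. Cycles are compact and $M_E$ is defined by a strict inequality, so $\ell(E_*)=\ell(E_0)$. For $E\le E_*<E'$, Eq. (6) and Eq. (8) at $E_*$ give

$$c(M_E)\le\max\Bigl\{\ell(E_*),\ \frac{E_*}{2d}+\eta N\Bigr\}=\ell(E_*)<\ell(E')\le c(M_{E'}).$$

This is (2). ∎

Later formulations of the topological hypothesis use the energy surfaces $\Omega_E=\{\mathcal H=E\}$ or the equipotential hypersurfaces $\Sigma_E=\{V=E\}$ [2,5]. The results extend to both at regular values $E$, for which the closure $\overline M_E$ is homotopy equivalent to $M_E$.

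The projection $\Omega_E\to\overline M_E$ has a section, so it is injective on cohomology. Its fibres are points or $(N-1)$-spheres, so it is an isomorphism on $H^1$ by the Vietoris–Begle theorem [15]. Hence $c(\Omega_E)=c(M_E)$.

For $\Sigma_E$, let $L$ be even and $E<d(N-3)$. Lemma 1 and Lefschetz duality give $H^2(\overline M_E,\Sigma_E)=H_{N-2}(M_E)=0$. Every class of $H^1(\Sigma_E)$ thus extends to $\overline M_E$, and $c(\Sigma_E)\le c(M_E)$. Conversely, turning one sublattice by $\pi$ sends $V$ to $2dN-V$, and so carries any cycle of $M_E$ to a cycle in $\{V\ge E\}$ homologous to it in $\mathbb T$. By the Mayer–Vietoris sequence their common class is represented in $\Sigma_E$, so $c(\Sigma_E)\ge\ell(E)$. Thus (6) holds for $\Sigma_E$, and both theorems hold for these hypersurfaces at potential energy densities between $0$ and $d$.

The splitting conjectured in [1] therefore takes place, and it is detected by cohomology as suggested there. It does not locate the transition, however. It occurs at every temperature below $2d$, in the ordered and disordered phases alike, and also in $d=2$, where no symmetry is broken. The surfaces of revolution of [1] have two topological types, whereas the mechanical manifolds pass through at least a number of order $N$ in every interval of energy densities inside $(0,2d)$. Theorem 2 excludes a jump of $\gamma$ at the critical energy. It does not exclude a weaker singularity of $\gamma$, or a singularity of another invariant. Our lower bound on $L$ is not explicit, since it rests on compactness arguments.

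&nbsp;

[1] L. Caiani, L. Casetti, C. Clementi and M. Pettini, Phys. Rev. Lett. **79**, 4361 (1997).

[2] M. Kastner, Rev. Mod. Phys. **80**, 167 (2008).

[3] L. Casetti, E. G. D. Cohen and M. Pettini, Phys. Rev. Lett. **82**, 4160 (1999); L. Casetti, M. Pettini and E. G. D. Cohen, J. Stat. Phys. **111**, 1091 (2003).

[4] D. Burns, G. Malajovich, C. Pugh, I. Rajapakse and S. Smale, *Global analysis of the Kuramoto flow*, arXiv:2605.22983.

[5] R. Franzosi and M. Pettini, Phys. Rev. Lett. **92**, 060601 (2004).

[6] M. Kastner and D. Mehta, Phys. Rev. Lett. **107**, 160602 (2011).

[7] M. Gori, R. Franzosi, G. Pettini and M. Pettini, *Topological theory of phase transitions*, arXiv:2207.05077.

[8] D. Cimasoni and R. Delabays, *The topological hypothesis for discrete spin models*, arXiv:1811.10263.

[9] R. Nerattini, M. Kastner, D. Mehta and L. Casetti, *Exploring the energy landscape of XY models*, Phys. Rev. E **87**, 032140 (2013), arXiv:1211.4800.

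[10] M. Bertelson and M. Gromov, *Dynamical Morse entropy* (2004), arXiv:2406.14410.

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976), prove long-range order at low temperature for $d\ge3$. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981), prove the Kosterlitz–Thouless transition for $d=2$.

[12] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980), prove exponential decay of correlations above the mean-field temperature.

[13] R. M. Foster, in *Reissner Anniversary Volume* (Edwards, Ann Arbor, 1949), p. 333. For effective resistances in the stability theory of Kuramoto-type systems see M. Homs-Dones, K. Devriendt and R. Lambiotte, arXiv:2008.12022.

[14] J. Milnor, *Morse Theory* (Princeton University Press, Princeton, 1963).

[15] G. E. Bredon, *Sheaf Theory*, 2nd ed. (Springer, New York, 1997).
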